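\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Bounded common fundamental domains by rounding]{Bounded common fundamental domains for two lattices: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grepstad and Kolountzakis showed that two lattices of equal volume in $\RR^d$ always share a bounded measurable fundamental domain. Their proof, and a later one by Spyridakis, depend on the measurable Hall theorem of Cie\'sla and Sabok. We give a short proof from first principles. A convolution provides a nonnegative function of bounded support that tiles with both lattices, and repeated rounding in finite bipartite graphs turns it into an indicator function.
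\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem of Steinhaus}

Can one subset of the plane be a fundamental domain for every rotated copy of $\ZZ^2$? Steinhaus raised this question in the 1950s, and Jackson and Mauldin \cite{JM02} showed that it can if measurability is not required. A measurable solution, for which one ignores null sets, would have to be unbounded \cite{Bec89}, and in dimension three or more none exists \cite{KW99}. It is therefore natural to ask what can be done for fewer lattices.

\subsection{Common fundamental domains for two lattices}

Kolountzakis \cite{Kol97} found a measurable common fundamental domain for finitely many lattices of equal volume whose duals have a direct sum. Han and Wang \cite{HW01} showed that for two lattices equality of the volumes, which is necessary, is also sufficient. These constructions give unbounded sets in general. Boundedness was achieved by Grepstad and Kolountzakis.

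\begin{theorem}[\cite{GK25}]\label{th:main}
Let $L,M\subseteq\RR^d$ be lattices with $\vol L=\vol M$. Then some bounded measurable set $\Omega\subseteq\RR^d$ satisfies
\[
\sum_{\ell\in L}\one_\Omega(x+\ell)=\sum_{m\in M}\one_\Omega(x+m)=1
\quad\text{for almost every }x\in\RR^d .
\]
\end{theorem}

The proof in \cite{GK25} treats the case of dense $L+M$ with cut-and-project sets and an equidecomposition theorem from \cite{EGKL25}, and continues by induction on the dimension. Spyridakis \cite{Spy26} gave a more direct proof, which starts from a possibly non-measurable solution built from the bounded bijections of \cite{DO91}. In both proofs measurability comes from the measurable Hall theorem of Cie\'sla and Sabok \cite{CS22}. That theorem draws in turn on medial means, on tilings of amenable group actions and on the flow rounding method of Marks and Unger \cite{MU17}.

The proof given here uses none of these results. Its ingredients are the fact that a finite forest has a leaf, a greedy choice of separated points on a torus, and a variance computation. The main case is the following one; the remaining case is settled by a finite construction.

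\begin{theorem}\label{th:small}
The conclusion of Theorem \ref{th:main} holds if $\vol L=\vol M$ and $\rank(L\cap M)\le d-2$.
\end{theorem}

We begin with a function $0\le f\le1$ of bounded support that tiles with both lattices. It is well known that convolution produces such functions \cite{KW99,KP22}. We then show that $\int f(1-f)$ can be reduced by a fixed factor without changing the support. Iterating this step gives an indicator function.

The closest earlier work in method is that of Bowen, Kun and Sabok \cite{BKS21}. They prove that a hyperfinite one-ended bipartite graphing with a positive measurable fractional perfect matching has a measurable perfect matching, and the rounding we carry out is in essence a special case of this. We do not use their theorem, but we borrow their idea of spending positivity on small random perturbations that are closed up in many disjoint connected layers. Correcting weights along a connected boundary before rounding inside it goes back to \cite{MU17}. Our contribution is to apply these ideas to the convolution and to reduce the rounding to the contraction estimate of Lemma \ref{lm:improve}. This estimate replaces the one-ended spanning trees, the nested families of finite sets (``toasts'') and the analysis of extreme measurable matchings in \cite{BKS21}.

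\subsection{The application to Weyl--Heisenberg bases}

Let $\Omega$ be as in Theorem \ref{th:main} and let $M^*$ be the lattice dual to $M$. The exponentials with frequencies in $M^*$ form an orthogonal basis on each translate of $\Omega$, so the functions
\[
e^{2\pi i\xi\cdot x}\,\one_\Omega(x-\ell),\qquad \ell\in L,\ \xi\in M^*,
\]
form an orthogonal basis of $L^2(\RR^d)$ \cite{HW01}. As noted in \cite{GK25}, the theorem thus provides a compactly supported window.

\subsection{Notation}

Lattices have full rank in the space under discussion. We write $P_L$ for a half-open fundamental parallelepiped of $L$, so that $\vol L=|P_L|$. A \emph{common tiling function} is a Borel function $f:\RR^d\to[0,\infty)$ of bounded support such that
\begin{equation}\label{tiling}
\sum_{\ell\in L}f(x+\ell)=\sum_{m\in M}f(x+m)=1\quad\text{for every }x\in\RR^d .
\end{equation}
Such a function takes values in $[0,1]$. We put
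\[
\varphi(t)=t(1-t),\qquad \Phi(f)=\int_{\RR^d}\varphi(f(x))\,dx .
\]

Graphs may have multiple edges. A \emph{weighting} is a real function on the edges, and its \emph{sum at a vertex} is the total weight of the edges at that vertex. A weighting is \emph{balanced} if its sum at every vertex is $0$.

\medskip
\noindent{\bf Plan.} Section \ref{s:small} contains the proof of Theorem \ref{th:small}. In \S\ref{s:large} we treat the case $\rank(L\cap M)\ge d-1$, which completes the proof of Theorem \ref{th:main}.

\section{Bounded common fundamental domains when the intersection is small}\label{s:small}

\subsection{Two elementary lemmas}

The first lemma is a variant of the Birkhoff--von Neumann theorem, with the usual proof by alternating cycles (compare \cite{GKPS06}). It rounds the weights on a set of edges $I$ and lets a connected ``wall'' $W$ absorb the errors.

\begin{lemma}\label{lm:round}
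Let the edge set of a finite bipartite graph be the disjoint union of $I$ and $W$, where $W$ is nonempty and connected. Suppose that $u:I\to[0,1]$ has an integer sum at every vertex not met by $W$. Then there is a random balanced weighting $h$ of $I\cup W$, with finitely many outcomes, such that
\[
\EE h=0\ \text{ and }\ |h|\le1\ \text{ on }I\cup W,\qquad u+h\in\{0,1\}\ \text{ on }I .
\]
\end{lemma}

\begin{proof}
We first extend $u$ to $W$ so that all vertex sums are integers. Take a spanning tree of $W$ and give the other edges of $W$ weight $0$. Remove leaves from the tree one at a time, giving the edge of each leaf a real weight that makes the sum at that leaf an integer. The sum at the last vertex is then also an integer, because the vertex sums on the two sides of a bipartite graph have the same total.

Now consider the polytope of weightings $v$ that have the same vertex sums as $u$ and satisfy $\lfloor u\rfloor\le v\le\lceil u\rceil$. Suppose that $v$ has some edges of non-integer weight. No vertex meets exactly one of them, so they contain a cycle, necessarily of even length. Adding $t$ and $-t$ alternately along the cycle keeps $v$ in the polytope for small $t$ of either sign. Hence all extreme points are integer valued. As $u$ is a convex combination of extreme points, $u=\EE U$ for a random extreme point $U$. Take $h=U-u$.
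\end{proof}

The second lemma is a standard greedy construction (compare \cite{KST99}).

\begin{lemma}\label{lm:net}
Let $Q=-Q$ be a finite subset of a torus $T$, with $0\in Q$. There is a Borel set $Z\subseteq T$ such that $Z+Q=T$ and no two distinct points of $Z$ differ by an element of $Q$.
\end{lemma}

\begin{proof}
Partition $T$ into Borel sets $U_1,\dots,U_n$ so small that no two distinct points of one $U_i$ differ by an element of $Q$. Put $Z_0=\emptyset$ and $Z_i=Z_{i-1}\cup\bigl(U_i\setminus(Z_{i-1}+Q)\bigr)$, and take $Z=Z_n$.
\end{proof}

\subsection{Improving a common tiling function}

For the rest of \S\ref{s:small} assume that $k=d-\rank(L\cap M)\ge2$. Let $\pi:\RR^d\to T=\RR^d/M$ be the quotient map. Then
\[
\pi(L)\cong L/(L\cap M)\cong\ZZ^k\times\Delta
\]
with $\Delta$ finite. For $\gamma\in\pi(L)$ let $\|\gamma\|$ be the maximum norm of its $\ZZ^k$ component, and let $Q_r$ be the finite set $\{\gamma\in\pi(L):\|\gamma\|\le r\}$. Choose a finite set $S\subseteq L$ with $0\in S$ and $\pi(S)=Q_1$, and put
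\[
A=P_L\cup(P_M+S).
\]

\begin{lemma}\label{lm:improve}
Let $f$ be a common tiling function with $\inf_A f>0$. Then there is a common tiling function $g$ with $\inf_A g>0$ and $\{g>0\}=\{f>0\}$ such that
\begin{equation}\label{gain}
\Phi(g)+\tfrac12\|g-f\|_2^2\le\bigl(1-4^{-k-1}\bigr)\Phi(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\{f>0\}$, a bounded set containing $A$. Form the bipartite graph with vertex classes $\RR^d/L$ and $\RR^d/M$ in which each $x\in B$ is an edge joining $x+L$ to $x+M$. Each vertex has finitely many edges, at least one of them in $A$. Condition \eqref{tiling} says that all vertex sums of $f$ equal $1$.

Choose $\eps\in(0,\frac12]$ and positive integers $N$ and $w$ such that
\[
f\ge2\eps\ \text{ on }A,\qquad (1-\eps^2)^N<\tfrac12,\qquad \pi\bigl(L\cap(B-B)\bigr)\subseteq Q_w ,
\]
and put $R=2wN$.

In Steps 1 and 2 we fix $z\in P_M$. The \emph{level} of an edge $x\in B\cap(z+L+M)$ is $\|\pi(x-z)\|$. The levels of two edges with a common vertex differ by at most $w$. Let $B_z(r)$ be the finite set of edges of level at most $r$.

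\medskip
\noindent\emph{Step 1: walls.}
For $j=1,\dots,N$ put $r_j=R+2w(j-1)$ and
\[
W_j=A\cap\bigl(B_z(r_j+2w)\setminus B_z(r_j)\bigr),\qquad I_j=B_z(r_j+w)\setminus W_j .
\]
These sets lie in $B_z(2R)$, every $I_j$ contains $B_z(R)$, and $W_j$ is disjoint from $I_i\cup W_i$ for $i<j$. We need two further facts.

(a) \emph{$W_j$ is nonempty and connected.} Its vertices in $T$ are the points of the shell $\pi(z)+(Q_{r_j+2w}\setminus Q_{r_j})$. Since $k\ge2$, any two of these are linked within the shell by steps from $Q_1$. Given such a step from $t$ to $t'$, write $t=\pi(x)$ and $t'=\pi(x+\ell)$ with $x\in P_M$ and $\ell\in S$. The edges $x$ and $x+\ell$ belong to $W_j$ and join $t$ to $t'$ through the vertex $x+L$.

(b) \emph{A vertex met by $I_j$ but not by $W_j$ has all its edges in $I_j$.} Take an edge $a\in A$ at this vertex. Its level is at most $r_j+2w$, and hence at most $r_j$, because $a\notin W_j$. So all edges at the vertex have level at most $r_j+w$, and none is in $W_j$.

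\medskip
\noindent\emph{Step 2: one small random move for each wall.}
We define random nonnegative weightings $g_0=f,g_1,\dots,g_N$ of $B$, with all vertex sums equal to $1$. Given $g_{j-1}$, facts (a) and (b) allow us to apply Lemma \ref{lm:round} to $I_j$, $W_j$ and $u=g_{j-1}|_{I_j}$. Draw the resulting $h$, extend it by zero, and put
\[
g_j=g_{j-1}+\eps h .
\]
The vertex sums are unchanged. On $I_j$ we have $h\ge-g_{j-1}$, so $g_j\ge(1-\eps)g_{j-1}$. The wall $W_j$ has not been touched before, so there $g_{j-1}=f\ge2\eps$, while $|\eps h|\le\eps$. Thus $g_j\ge\frac12g_{j-1}$ everywhere, and in the end $g_N\ge2^{-N}f$.

On every edge $\EE g_N=f$, and hence $\EE\varphi(g_N)+\EE(g_N-f)^2=\varphi(f)$. It follows that
\begin{equation}\label{all-edges}
\EE\Bigl[\varphi(g_N)+\tfrac12(g_N-f)^2-\varphi(f)\Bigr]
=\tfrac12\bigl(\EE\varphi(g_N)-\varphi(f)\bigr)\le0 .
\end{equation}
Now take an edge in $B_z(R)$ and condition on the first $j-1$ moves. If the current weight of the edge is $p$, then $p+h$ is a $\{0,1\}$-valued variable of mean $p$. So $\EE h^2=\varphi(p)$ and $\EE\varphi(p+\eps h)=(1-\eps^2)\varphi(p)$. Therefore
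\[
\EE\varphi(g_N)=(1-\eps^2)^N\varphi(f)\quad\text{on }B_z(R),
\]
and on these edges the expectation in \eqref{all-edges} is at most $-\frac14\varphi(f)$. This bound is strict at the edge $z$, where $0<f(z)<1$ because $z+S\subseteq A$.

Sum over $B_z(2R)$, choose an outcome for which the sum is at most its expectation, and put $h_z=g_N-f$. Then $h_z$ is balanced, vanishes outside $B_z(2R)$, and satisfies
\begin{gather}
f+h_z>3^{-N}f\quad\text{on }B_z(2R),\label{positive}\\
\sum_{B_z(2R)}\Bigl(\varphi(f+h_z)+\tfrac12h_z^2-\varphi(f)\Bigr)<-\frac14\sum_{B_z(R)}\varphi(f).\label{local}
\end{gather}

\medskip
\noindent\emph{Step 3: a Borel choice of $h_z$.}
The balanced weightings of $B_z(2R)$ are the solutions of a finite homogeneous linear system with integer coefficients, so the rational ones are dense among them. As \eqref{positive} and \eqref{local} are strict, we may take $h_z$ rational valued. Then $h_z=\eta(\cdot-z)$ for one of the countably many finitely supported functions $\eta:L+M\to\QQ$, extended by zero. For each $\eta$, the set of $z\in P_M$ for which $\eta(\cdot-z)$ has the properties listed at the end of Step 2 is Borel. Enumerate the functions $\eta$ and use for each $z$ the first one that works.

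\medskip
\noindent\emph{Step 4: many centers at once.}
Take $Z\subseteq T$ from Lemma \ref{lm:net} with $Q=Q_{4R}$. Since $Q_{4R}$ is covered by $4^k$ translates of $Q_R$, the torus is covered by $4^k$ translates of $Z+Q_R$. After replacing $Z$ by a translate we therefore have
\begin{equation}\label{share}
\int_{\pi^{-1}(Z+Q_R)}\varphi(f)\ge4^{-k}\,\Phi(f).
\end{equation}
Let $Z'=P_M\cap\pi^{-1}(Z)$. The translates $Z'+v$, $v\in\pi^{-1}(Q_{2R})$, are pairwise disjoint, and hence so are the sets $B_z(2R)$, $z\in Z'$. Put
\[
g=f+\sum_{z\in Z'}h_z .
\]
This function is Borel by Step 3, and it vanishes outside $B$. It satisfies \eqref{tiling} because each $h_z$ is balanced, and $g\ge3^{-N}f$ by \eqref{positive}. Integrating \eqref{local} over $z\in Z'$ gives
\[
\Phi(g)+\tfrac12\|g-f\|_2^2-\Phi(f)\le-\frac14\int_{\pi^{-1}(Z+Q_R)}\varphi(f),
\]
and \eqref{gain} follows from \eqref{share}.
\end{proof}

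\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{th:small}]
Let $V=\vol L=\vol M$, let $D$ be a ball containing $A-P_L-P_M$, and put
\[
f_0=\frac{1}{V|D|}\,\one_{P_L}*\one_{P_M}*\one_D .
\]
The $L$-translates of $\one_{P_L}$ add up to $1$, so those of $f_0$ add up to $|P_M|/V=1$. The same holds with $L$ and $M$ exchanged. Thus $f_0$ is a common tiling function, and it equals $V/|D|$ on $A$.

Repeated use of Lemma \ref{lm:improve} gives common tiling functions $f_1,f_2,\dots$, all vanishing outside the bounded set $B=\{f_0>0\}$. With $\theta=1-4^{-k-1}$ they satisfy
\[
\Phi(f_n)\le\theta^n\Phi(f_0),\qquad \|f_n-f_{n-1}\|_2^2\le2\theta^n\Phi(f_0).
\]
Hence $\sum_n\|f_n-f_{n-1}\|_2<\infty$, and $f_n$ converges almost everywhere to a function $f$ with values in $[0,1]$. By dominated convergence $\Phi(f)=0$, so $f=\one_\Omega$ almost everywhere for a Borel set $\Omega\subseteq B$. For each $x$ the sums in \eqref{tiling} involve only finitely many points of $B$, so both equations pass to the limit for almost every $x$.
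\end{proof}

\section{Bounded common fundamental domains in the remaining case}\label{s:large}

When $\rank(L\cap M)\ge d-1$ we build fundamental domains of both lattices from copies of a single parallelepiped, and then rearrange the copies as in \cite[\S2]{GK25}.

\begin{proof}[Proof of Theorem \ref{th:main}]
If $d=1$ then $L=M$. So let $d\ge2$. By Theorem \ref{th:small} we may assume that $L\cap M$ contains $d-1$ linearly independent vectors. After a linear change of variables they span $H=\RR^{d-1}\times\{0\}$.

The lattices $L_0=L\cap H$ and $M_0=M\cap H$ of $H$ have a common sublattice of finite index. Hence $G=L_0+M_0$ is a lattice in $H$, and $\vol L_0/\vol M_0$ is rational. The last coordinates of the points of $L$ and of $M$ form groups $a\ZZ$ and $b\ZZ$, where
\[
a\vol L_0=\vol L=\vol M=b\vol M_0 .
\]
So $a/b$ is rational, and $a\ZZ+b\ZZ=c\ZZ$ for some $c>0$. Choose $v\in L+M$ with last coordinate $c$ and put $C=P_G+[0,1)v$.

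Let $J_0$ be a set of coset representatives of $L_0$ in $G$, and let
\[
J=J_0+\{0,v,\dots,(a/c-1)v\}\subseteq L+M .
\]
The sets $C+s+\ell$, with $s\in J$ and $\ell\in L_0$, partition the slab $\RR^{d-1}\times[0,a)$. Hence the sets $C+s$, $s\in J$, partition a fundamental domain of $L$. In the same way there is a finite $K\subseteq L+M$ such that the sets $C+t$, $t\in K$, partition a fundamental domain of $M$.

Since the volumes are equal, $J$ and $K$ have the same size, say $J=\{s_1,\dots,s_n\}$ and $K=\{t_1,\dots,t_n\}$. Write $s_i-t_i=\ell_i-m_i$ with $\ell_i\in L$ and $m_i\in M$. The bounded set
\[
\Omega=\bigcup_{i=1}^n(C+s_i-\ell_i)=\bigcup_{i=1}^n(C+t_i-m_i)
\]
is a fundamental domain of $L$ by the first expression and of $M$ by the second.
\end{proof}

\begin{remark}
As in \cite{Kol97,Spy26}, one can change $\Omega$ on a null set so that both tilings hold at every point. This is only needed for the set of \S\ref{s:small}. Let $Y$ be an $(L+M)$-invariant null set containing all points at which either tiling fails. The graph with edge set $B\cap Y$ is locally finite and carries the nonnegative weighting $f_0$ with vertex sums $1$. So every finite set of vertices on either side has at least as many neighbors as elements. By the classical marriage theorem for locally finite graphs there is a perfect matching $\Omega'\subseteq B\cap Y$. The set $(\Omega\setminus Y)\cup\Omega'$ is bounded and Lebesgue measurable, and it meets each coset of $L$ and each coset of $M$ exactly once.
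\end{remark}

\begin{thebibliography}{EGKL25}

\bibitem[Bec89]{Bec89}
J.~Beck, \emph{On a lattice point problem of H.~Steinhaus}, Studia Sci. Math. Hungar. \textbf{24} (1989), 263--268.

\bibitem[BKS21]{BKS21}
M.~Bowen, G.~Kun and M.~Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988.

\bibitem[CS22]{CS22}
T.~Cie\'sla and M.~Sabok, \emph{Measurable Hall's theorem for actions of abelian groups}, J. Eur. Math. Soc. \textbf{24} (2022), 2751--2773.

\bibitem[DO91]{DO91}
M.~Duneau and C.~Oguey, \emph{Bounded interpolations between lattices}, J. Phys. A \textbf{24} (1991), 461--475.

\bibitem[EGKL25]{EGKL25}
M.~M.~Etkind, S.~Grepstad, M.~N.~Kolountzakis and N.~Lev, \emph{Bounded remainder sets, bounded distance equivalent cut-and-project sets, and equidecomposability}, arXiv:2511.21148.

\bibitem[GK25]{GK25}
S.~Grepstad and M.~N.~Kolountzakis, \emph{Bounded common fundamental domains for two lattices}, arXiv:2507.00604.

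\bibitem[GKPS06]{GKPS06}
R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan, \emph{Dependent rounding and its applications to approximation algorithms}, J. ACM \textbf{53} (2006), 324--360.

\bibitem[HW01]{HW01}
D.~Han and Y.~Wang, \emph{Lattice tiling and the Weyl--Heisenberg frames}, Geom. Funct. Anal. \textbf{11} (2001), 742--758.

\bibitem[JM02]{JM02}
S.~Jackson and R.~D.~Mauldin, \emph{On a lattice problem of H.~Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

\bibitem[Kol97]{Kol97}
M.~N.~Kolountzakis, \emph{Multi-lattice tiles}, Internat. Math. Res. Notices (1997), no.~19, 937--952.

\bibitem[KP22]{KP22}
M.~N.~Kolountzakis and E.~Papageorgiou, \emph{Functions tiling with several lattices}, J. Fourier Anal. Appl. \textbf{28} (2022); arXiv:2106.11701.

\bibitem[KST99]{KST99}
A.~S.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

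\bibitem[KW99]{KW99}
M.~N.~Kolountzakis and T.~Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

\bibitem[MU17]{MU17}
A.~S.~Marks and S.~T.~Unger, \emph{Borel circle squaring}, Ann. of Math. (2) \textbf{186} (2017), 581--605.

\bibitem[Spy26]{Spy26}
E.~Spyridakis, \emph{Bounded and measurable common fundamental domains for two lattices}, arXiv:2602.23480.

\end{thebibliography}

\end{document}
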